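\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\providecommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\title{The symmetric property~($\tau$) from two triangular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an even continuous function on $\R^d$, bounded from below, and let $Hf$ be its infimum convolution with $\frac12\abs{\cdot}^2$. The symmetric property~($\tau$), a functional form of the Blaschke-Santal\'o inequality, is the estimate
\[ \int \e^{-f}\,d\gamma_d \int \e^{Hf}\,d\gamma_d \leq 1 . \]
We prove it with one-variable calculus and Fubini's theorem, by means of two Knothe maps that run through the coordinates in opposite orders. The one inequality behind the argument is $r\geq 1+\log r$.
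\end{abstract}

\section{Introduction}
Among symmetric convex bodies $K$ of $\R^d$, the Euclidean ball maximises the product of the volumes of $K$ and of its polar body. This is the Blaschke-Santal\'o inequality \cite{santalo}. Ball \cite{ball} deduced from it a statement about functions: if $\phi$ is even and if $\phi(x)+\psi(y)\geq x\cdot y$ for all $x,y\in\R^d$, then
\begin{equation}
\label{fs}
\int \e^{-\phi}\,dx \int \e^{-\psi}\,dy \leq (2\pi)^d .
\end{equation}
Artstein, Klartag and Milman \cite{akm} replaced evenness by a condition on a barycenter. They also observed that \eqref{fs}, rewritten in terms of the standard Gaussian measure $\gamma_d$, improves Maurey's property~($\tau$) \cite{maurey}: for even functions the cost $\frac14\abs{y}^2$ can be doubled.

Several proofs avoid the inequality for convex bodies. Lehec \cite{lehec-tau} obtained this \emph{symmetric} property~($\tau$) from a Poincar\'e inequality, by symmetrisation and tensorisation. He then gave two proofs of \eqref{fs} based on the Pr\'ekopa-Leindler inequality. One uses Yao-Yao partitions \cite{lehec-partitions}. The other \cite{lehec-direct} is an induction on the dimension for a stronger, non even statement, with a new origin and a shear at each step. Nakamura and Tsuji \cite{nt} found a proof by heat flow, simplified in \cite{cgnt}, which rests on the Brascamp-Lieb variance inequality.

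The work closest to ours is the stochastic proof of Courtade, Fathi and Mikulincer \cite{cfm}, together with its shorter version by Lehec \cite{lehec-stoch}. There one function is treated with a Brownian motion and the other with its time reversal, and a cross term vanishes because past and future are independent. The argument of \cite{lehec-stoch} takes three results of stochastic analysis as input: Borell's variational formula, the existence of an optimal drift, and the fact that this drift has constant expectation.

We borrow the idea of reversal from \cite{cfm}, and show that it needs no stochastic analysis: it is enough to read the $d$ coordinates of one Gaussian vector forwards and backwards. The resulting proof calls on no other functional inequality and involves no symmetrisation, semigroup or smoothing. It uses two elementary lemmas, both proved below, and the only approximation is the restriction of the integrals to a large cube.

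With the notation of \cite{lehec-tau}, namely
\[ Hf(x)=\inf_{y\in\R^d}\bigl( f(x+y)+\tfrac12\abs{y}^2 \bigr), \]
the result reads as follows.
\begin{thm}
\label{main}
If $f\colon\R^d\to\R$ is even, continuous and bounded from below, then
\[ \int \e^{-f}\,d\gamma_d \int \e^{Hf}\,d\gamma_d \leq 1 . \]
\end{thm}

\section{A one-dimensional inequality}
Let $\xi$ be a standard Gaussian variable on $\R$.
\begin{lem}
\label{cov}
Let $s,t\colon\R\to\R$ be bounded $\mathcal{C}^1$ functions with positive derivatives, such that $\abs{\log s'}$ and $\abs{\log t'}$ grow at most polynomially. Then
\[ \E\, s(\xi)t(\xi)-\E\, s(\xi)\;\E\, t(\xi) \geq 1+\E\log\bigl(s'(\xi)\,t'(\xi)\bigr) . \]
\end{lem}
In substance this is the case $d=1$ of Fathi's inequality \cite{fathi}, for which Tsuji \cite{tsuji} gave a transport proof. We argue directly, with two independent copies as in Chebyshev's covariance inequality.
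\begin{proof}
Let $L$ be a primitive of $1+\log(s't')$. For $a<b$, we integrate
\[ s'(u)\,t'(v)\geq 1+\log s'(u)+\log t'(v) \]
over $(u,v)\in[a,b]^2$ and find
\[ \bigl(s(b)-s(a)\bigr)\bigl(t(b)-t(a)\bigr)\geq (b-a)\bigl(L(b)-L(a)\bigr) . \]
Both sides are symmetric in $a$ and $b$, so this holds for all $a,b$. Take for $a,b$ two independent copies of $\xi$. Taking expectations and dividing by $2$ gives
\[ \E\, s(\xi)t(\xi)-\E\, s(\xi)\;\E\, t(\xi)\geq \E\,\xi L(\xi)=\E\, L'(\xi) . \]
The last step is an integration by parts, valid since $L$ and $L'$ grow at most polynomially.
\end{proof}

\section{Triangular maps}
Let $X=(X_1,\dotsc,X_d)$ have law $\gamma_d$, and let $Q=[-R,R]^d$ with $R>0$.
\begin{Def}
A map $S=(S_1,\dotsc,S_d)$ on $\R^d$ is \emph{lower triangular} if each $S_i(x)$ depends only on $x_1,\dotsc,x_i$. It is \emph{upper triangular} if each $S_i(x)$ depends only on $x_i,\dotsc,x_d$.
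\end{Def}
The next lemma is the classical construction of Knothe \cite{knothe} and Rosenblatt \cite{rosenblatt}.
\begin{lem}
\label{knothe}
Let $\phi\colon Q\to\R$ be continuous. There is a continuous lower triangular map $S\colon\R^d\to Q$ such that
\begin{itemize}
\item[(i)] the density of $S(X)$ on $Q$ is proportional to $\e^{-\phi}$;
\item[(ii)] each $\partial_iS_i$ exists, is continuous and positive, and $\log\partial_iS_i(x)+\frac12x_i^2$ is bounded;
\item[(iii)] for every $x\in\R^d$,
\[ \log\int_Q\e^{-\phi}=\tfrac d2\log(2\pi)+\tfrac12\abs{x}^2-\phi(S(x))+\sum_{i=1}^d\log\partial_iS_i(x) . \]
\end{itemize}
There is also a continuous upper triangular map with these three properties.
\end{lem}
\begin{proof}
Let $p=\e^{-\phi}/\int_Q\e^{-\phi}$, let $p_i$ be its marginal density on the first $i$ coordinates (with $p_0=1$), and put $q_i=p_i/p_{i-1}$. Then $p=q_1\dotsm q_d$. Each $q_i$ is continuous and positive on the compact set $[-R,R]^i$, and is a probability density in its last variable. Writing $g$ for the density of $\xi$, we define $S_1,\dotsc,S_d$ in turn by
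\begin{equation}
\label{def}
\int_{-R}^{S_i(x)} q_i\bigl(S_1(x),\dotsc,S_{i-1}(x),u\bigr)\,du=\int_{-\infty}^{x_i} g(u)\,du .
\end{equation}
This determines $S_i(x)\in(-R,R)$ as a continuous function of $x_1,\dotsc,x_i$. At $x=X$ the right hand side is uniform on $(0,1)$ and independent of $X_1,\dotsc,X_{i-1}$. So, given these variables, $S_i(X)$ has density $q_i(S_1(X),\dotsc,S_{i-1}(X),\cdot)$, and (i) follows.

By the inverse function theorem in one variable we may differentiate \eqref{def} in $x_i$:
\[ q_i\bigl(S_1(x),\dotsc,S_i(x)\bigr)\,\partial_iS_i(x)=g(x_i) . \]
This gives (ii), because $\log q_i$ is bounded. Taking logarithms and summing over $i$ gives (iii). For the upper triangular map, number the coordinates backwards.
\end{proof}

\section{Proof of Theorem~\ref{main}}
Put
\[ \phi(x)=f(x)+\tfrac12\abs{x}^2,\qquad
\psi(y)=\tfrac12\abs{y}^2-Hf(y)=\sup_{x\in\R^d}\bigl(x\cdot y-\phi(x)\bigr) . \]
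The function $\psi$ is convex, and it is finite since $\inf f\leq Hf\leq f$. Thus both $\phi$ and $\psi$ are continuous. The theorem is inequality \eqref{fs} for this pair, and by monotone convergence we may restrict both integrals to a cube $Q=[-R,R]^d$.

Lemma~\ref{knothe} provides a \emph{lower} triangular map $S$ for $\phi$ and an \emph{upper} triangular map $T$ for $\psi$. From here on these maps and their derivatives are evaluated at $X$. We add the two identities (iii), use $\phi(S)+\psi(T)\geq S\cdot T$, and take expectations, which are finite by (ii). Since $\E\abs{X}^2=d$, the outcome is
\begin{equation}
\label{sum}
\log\Bigl( (2\pi)^{-d}\int_Q\e^{-\phi}\int_Q\e^{-\psi} \Bigr)
\leq\sum_{i=1}^d \E\bigl[\,1+\log(\partial_iS_i\,\partial_iT_i)-S_iT_i\,\bigr] .
\end{equation}
Let $\E_i$ denote integration in $X_i$ alone, the other coordinates being fixed. By (ii), Lemma~\ref{cov} applies to $S_i$ and $T_i$ as functions of this variable:
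\[ \E_i\bigl[\,1+\log(\partial_iS_i\,\partial_iT_i)-S_iT_i\,\bigr]\leq-(\E_iS_i)(\E_iT_i) . \]
Now $\E_iS_i$ is a function of $X_1,\dotsc,X_{i-1}$, whereas $\E_iT_i$ is a function of $X_{i+1},\dotsc,X_d$. The two factors are therefore independent, and
\begin{equation}
\label{key}
\E\bigl[\,1+\log(\partial_iS_i\,\partial_iT_i)-S_iT_i\,\bigr]\leq-(\E\, S_i)(\E\, T_i) .
\end{equation}
As $\phi$ is even and $Q$ is symmetric, (i) gives $\E\, S_i=0$. Hence every term of the sum in \eqref{sum} is at most $0$, and the theorem is proved. \qed

\section*{Remarks}
The extremal functions explain the choice of opposite orders. Let $M$ be a lower triangular matrix with positive diagonal, and let $\phi(x)=\frac12\abs{M^{-1}x}^2$ and $\psi(y)=\frac12\abs{M^{t}y}^2$, a pair for which \eqref{fs} is an equality. With $\R^d$ in place of $Q$ we have $S(x)=Mx$. The step $\phi(S)+\psi(T)\geq S\cdot T$ then loses nothing exactly when $T(x)=(M^{t})^{-1}x$, and this map is upper triangular. A shear is already paired with its inverse transpose in \cite{lehec-direct}.

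Evenness was used only in the last step, and the two maps need not take values in the same cube. For any two cubes $Q,Q'$ centered at $0$, the proofs of \eqref{sum} and \eqref{key} give
\[ \int_Q\e^{-\phi}\int_{Q'}\e^{-\psi}\leq(2\pi)^d\,\e^{-a\cdot b}, \]
where $a$ is the barycenter of $\e^{-\phi}$ on $Q$ and $b$ that of $\e^{-\psi}$ on $Q'$. If $\int x\,\e^{-f}\,d\gamma_d=0$, then $a\to0$ as $Q$ increases to $\R^d$ with $Q'$ fixed. Letting $Q'$ increase afterwards, we see that Theorem~\ref{main} holds with this condition in place of evenness. This extension is known, see \cite{akm,lehec-direct}.

Finally, averaging the logarithm of the Jacobian equation and integrating by parts is the method of Talagrand's proof of his transport inequality \cite{talagrand}. Two Knothe maps with Gaussian source also appear in Rioul's proof of the entropy power inequality \cite{rioul}, where they act on independent vectors. What we have not found in the literature is the coupling $(S(X),T(X))$ of a lower and an upper triangular map, which reduces the inequality in $\R^d$ to the line in a single step.

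\begin{thebibliography}{99}

\bibitem{akm}
S.~Artstein-Avidan, B.~Klartag, and V.~Milman, \emph{The Santal\'o point of a function, and a functional form of the Santal\'o inequality}, Mathematika \textbf{51} (2004), 33--48.

\bibitem{ball}
K.~Ball, \emph{Isometric problems in $\ell_p$ and sections of convex sets}, PhD thesis, University of Cambridge, 1986.

\bibitem{cgnt}
D.~Cordero-Erausquin, N.~Gozlan, S.~Nakamura, and H.~Tsuji, \emph{Duality and heat flow}, arXiv:2403.15357.

\bibitem{cfm}
T.A.~Courtade, M.~Fathi, and D.~Mikulincer, \emph{Stochastic proof of the sharp symmetrized Talagrand inequality}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 1779--1784.

\bibitem{fathi}
M.~Fathi, \emph{A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure}, Electron. Commun. Probab. \textbf{23} (2018), paper no.~81.

\bibitem{knothe}
H.~Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J. \textbf{4} (1957), 39--52.

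\bibitem{lehec-tau}
J.~Lehec, \emph{The symmetric property~($\tau$) for the Gaussian measure}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{17} (2008), no.~2, 357--370.

\bibitem{lehec-direct}
J.~Lehec, \emph{A direct proof of the functional Santal\'o inequality}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 55--58.

\bibitem{lehec-partitions}
J.~Lehec, \emph{Partitions and functional Santal\'o inequalities}, Arch. Math. \textbf{92} (2009), no.~1, 89--94.

\bibitem{lehec-stoch}
J.~Lehec, \emph{On the stochastic proof of the Blaschke-Santal\'o inequality}, arXiv:2512.08454.

\bibitem{maurey}
B.~Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. \textbf{1} (1991), no.~2, 188--197.

\bibitem{nt}
S.~Nakamura and H.~Tsuji, \emph{The functional volume product under heat flow}, arXiv:2401.00427.

\bibitem{rioul}
O.~Rioul, \emph{Yet another proof of the entropy power inequality}, arXiv:1606.05969.

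\bibitem{rosenblatt}
M.~Rosenblatt, \emph{Remarks on a multivariate transformation}, Ann. Math. Statist. \textbf{23} (1952), 470--472.

\bibitem{santalo}
L.A.~Santal\'o, \emph{Un invariante afin para los cuerpos convexos del espacio de $n$ dimensiones}, Portugaliae Math. \textbf{8} (1949), 155--161.

\bibitem{talagrand}
M.~Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. \textbf{6} (1996), no.~3, 587--600.

\bibitem{tsuji}
H.~Tsuji, \emph{Symmetrized Talagrand inequalities on Euclidean spaces}, arXiv:2004.12295.

\end{thebibliography}
\end{document}
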